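# The exact size of the failure of Goldmakher's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangerel recently disproved Goldmakher's conjectured bound for logarithmic sums of completely multiplicative functions. We show that the bound fails by a factor of exact order $(\log x)^{1-\lambda}$, where $\lambda=0.8221\ldots$, and we prove the sharp inequality that replaces it. We determine how fast the failure can grow for a single function, and for which closed sets of prime values containing $1$ the conjecture holds. In particular, it fails for Dirichlet characters of every fixed order $k\ge3$. We also find the threshold in $\log x/\log y$ beyond which the conjecture for $y$-smooth sums is true.

## 1. Introduction

Let $\mathbb U$ be the closed unit disc and $\mathcal F$ the set of completely multiplicative $f:\mathbb N\to\mathbb U$. Put
$$
L_f(x,y)=\sum_{\substack{n\le x\\ p\mid n\Rightarrow p\le y}}\frac{f(n)}n,\qquad 
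\mathbb D(f,1;y)^2=\sum_{p\le y}\frac{1-\Re f(p)}p,
$$
$$
G_f(x,y)=\frac{|L_f(x,y)|}{1+(\log y)e^{-\mathbb D(f,1;y)^2}},
$$
and write $L_f(x)=L_f(x,x)$ and $G_f(x)=G_f(x,x)$. Goldmakher [G, Conjecture 2.6] conjectured that $G_f(x,y)\ll1$ for $f\in\mathcal F$ and $2\le y\le x$.

### Previous results

Granville and Soundararajan [GS2] proved $L_f(x)\ll1+(\log x)e^{-\mathbb D(f,1;x)^2/2}$. The best upper bound in terms of $\mathbb D(f,1;x)$ that we know of is due to Granville and Mangerel [GM]:
$$
L_f(x)\ll(\log x)\bigl(1+\mathbb D(f,1;x)^2\bigr)e^{-\lambda\mathbb D(f,1;x)^2}+\log\log x. \tag{1.1}
$$
Here $\lambda=0.8221\ldots$ is defined by
$$\frac1{2\pi}\int_0^{2\pi}|e^{i\theta}-\lambda|\,d\theta=2-\lambda .$$
They also gave an example with $|L_f(x)|\asymp(\log x)e^{-\lambda\mathbb D(f,1;x)^2}$. As noted in [M], that example has $L_f(x)\ll1$, so it does not contradict the conjecture.

The conjecture is true for real-valued $f$; see Klurman and Mangerel [KM, §2.4], who prove more. Mangerel [M] disproved it in general, by constructing $f\in\mathcal F$ with $\limsup_{x\to\infty}G_f(x)=\infty$. No rate of growth is stated there.

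### New results

**Theorem 1.**

(a) For all $f\in\mathcal F$ and $3\le y\le x$,
$$L_f(x,y)\ll(\log y)\,e^{-\lambda\mathbb D(f,1;y)^2}.$$

(b) For all large $x$,
$$\sup_{f\in\mathcal F}G_f(x)\asymp(\log x)^{1-\lambda}.$$

(c) For every positive function $\psi(x)=o((\log x)^{1-\lambda})$ there is a single $f\in\mathcal F$ with
$$\limsup_{x\to\infty}\frac{G_f(x)}{\psi(x)}=\infty .$$

(d) Every fixed $f\in\mathcal F$ satisfies $G_f(x)=o((\log x)^{1-\lambda})$ and $\liminf_{x\to\infty}G_f(x)<\infty$.

Mangerel's theorem is the case $\psi=1$ of (c). By (d), the rate in (c) is best possible, and the $\limsup$ in his theorem cannot be replaced by a limit. Part (a) removes both the factor $1+\mathbb D^2$ and the whole additive term from (1.1). Like (1.1), it holds for all multiplicative $f:\mathbb N\to\mathbb U$ (see the end of §6).

The next theorem gives the extremal order of $L_f(x)$ at a prescribed distance. Write $\langle\varphi\rangle$ for the mean of a $2\pi$-periodic function $\varphi$, and put
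$$E(\delta)=\inf_{\mu\ge\lambda}\Bigl(\langle|e^{i\theta}-\mu|\rangle+\mu-1-\mu\delta\Bigr).$$

**Theorem 2.** Let $\varepsilon>0$, $0\le\delta\le2-\varepsilon$ and $x\ge x_0(\varepsilon)$. Every $f\in\mathcal F$ with $\mathbb D(f,1;x)^2\ge\delta\log\log x$ satisfies $L_f(x)\ll_\varepsilon(\log x)^{E(\delta)}$. Some $f\in\mathcal F$ satisfies
$$\mathbb D(f,1;x)^2=\delta\log\log x+O_\varepsilon(1),\qquad |L_f(x)|\gg_\varepsilon(\log x)^{E(\delta)}.$$
Moreover $E(\delta)=1-\lambda\delta$ for $0\le\delta\le\delta_0$, with a constant $\delta_0\ge1/\lambda$.

Numerically $\delta_0\approx1.46$. In particular, Theorem 1(a) with $y=x$ is sharp at every distance for which its right side is at least $1$.

Next we restrict the prime values. Let $\Omega\subseteq\mathbb U$ be closed with $1\in\Omega$, and let $\mathcal F_\Omega$ consist of those $f\in\mathcal F$ with $f(p)\in\Omega$ for all $p$. For $\mu\ge0$ define
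$$
\varphi_\mu(\theta)=\max_{z\in\Omega}\bigl\{\Re(ze^{-i\theta})+\mu(1-\Re z)\bigr\},\qquad A(\mu)=\langle\varphi_\mu\rangle. \tag{1.2}
$$
The function $A$ is continuous, convex and nondecreasing, and $A(0)\le1$. It depends only on the convex hull of $\Omega$.

**Theorem 3.** Goldmakher's conjecture holds on $\mathcal F_\Omega$ if and only if $A(1)\le2$. If $A(1)>2$, let $\lambda_\Omega\in(0,1)$ be the unique solution of $A(\lambda_\Omega)=2$. Then all of Theorem 1 holds with $\mathcal F_\Omega,\lambda_\Omega$ in place of $\mathcal F,\lambda$. Implied constants may depend on $\Omega$.

For the disc, and also for the unit circle, $A(\mu)=\mu+\langle|e^{i\theta}-\mu|\rangle$ and $A(1)=1+4/\pi>2$. So Theorem 1 is a special case of Theorem 3, and its examples can be taken unimodular.

Goldmakher's conjecture arose from work on characters of fixed odd order. It fails even for these.

**Corollary 4.** Let $k\ge3$ and let $\Omega$ be the set of $k$th roots of unity. Then $A(1)>2$. With $\lambda_k=\lambda_\Omega<1$, for all large $x$,
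$$\sup_\chi G_\chi(x)\asymp_k(\log x)^{1-\lambda_k},$$
where $\chi$ runs over primitive Dirichlet characters of order $k$ and arbitrary conductor.

Finally we consider the range of $x$ and $y$. Put $G^*(y,u)=\sup\{G_f(x,y):f\in\mathcal F,\ x\ge y^u\}$.

**Theorem 5.** There is an absolute constant $C$ such that, for large $y$ and $10\le u\le\log\log y$,
$$
C^{-u}\frac{(\log y)^{1-\lambda}}{(u\log u)^u}\le G^*(y,u)\le C+C^{u}\frac{(\log y)^{1-\lambda}}{(u\log u)^u}.
$$
Consequently, for fixed $c>0$ and large $y$, Goldmakher's conjecture restricted to
$$\frac{\log x}{\log y}\ge c\,\frac{\log\log y}{\log\log\log y}$$
is true if $c>1-\lambda$ and false if $c<1-\lambda$.

### Method and credit

The upper bounds use Halász's method in the form that Montgomery and Vaughan [MV] gave for logarithmic sums. The optimisation (1.2) follows Hall and Tenenbaum [HT], Hall [H] and, for the disc, [GM]. Test functions of the form $f(p)=h(t\log p)$ also come from these papers. We lose nothing because we optimise at every scale, and the contributions of the scales form a geometric series.

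For the lower bounds we use two ideas from [M]: detecting a large sum through its transform at a small nonzero frequency, and gluing examples at different scales. Our test function equals $1$ on the small primes and is extremal for (1.2) on the rest. The sharp upper bound then shows that it must have large sums at the required scale. The device of varying $f$ on the primes in $(\sqrt x,x]$ is known from the study of Halász's theorem; see [GS1].

## 2. Notation and prime sums

Throughout, $X=\log x$ and $Y=\log y$. For $f\in\mathcal F$ and $U\ge1$ put
$$
D(U)=\mathbb D(f,1;e^U)^2,\qquad \ell(v)=L_f(e^v),\qquad F(s)=\sum_{n\ge1}\frac{f(n)}{n^{1+s}},
$$
$$
P(U,t)=\exp\Bigl(\sum_{p\le e^U}\frac{\Re(f(p)p^{-it})}p\Bigr),\qquad 
H(U)=\sup_{t\in\mathbb R}\,(1+|t|)^{3/4}\frac{P(U,t)}{|1/U+it|}.
$$
We add a subscript $f$ when needed. The estimates of Chebyshev and Mertens give, uniformly,
$$
|F(1/U+it)|\asymp P(U,t)\ll U,\qquad P(U,t)\asymp Ue^{-D(U)}\quad\text{if }|t|\le1/U. \tag{2.1}
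$$
Let $d=\max_{z\in\Omega}(1-\Re z)\le2$. For $f\in\mathcal F_\Omega$ we have $D(1)\le1$ and
$$
0\le D(V)-D(U)\le d\log(V/U)+O(1)\qquad(1\le U\le V). \tag{2.2}
$$
Termwise integration gives
$$
\int_0^\infty\ell(v)e^{-sv}\,dv=\frac{F(s)}s\qquad(\Re s>0). \tag{2.3}
$$

We need two consequences of the prime number theorem with its classical error term.

**Lemma 6.** Let $V\ge1$. Suppose that $\phi:[0,V]\to[0,\infty)$ satisfies $\phi\ll V$ and has variation $O(1)$ on each interval of length $1$. Then
$$
\sum_{n\le e^V}\frac{\Lambda(n)}n\phi(\log n)\le\int_0^V\phi+O(1),\qquad
\sum_{e^{V/2}<p\le e^V}\frac{\log p}p\phi(\log p)=\int_{V/2}^V\phi+O(1).
$$

*Proof.* Write $\sum_{n\le e^v}\Lambda(n)/n=v-\gamma+R(v)$, so that $R(0)=\gamma$ and $R(v)\ll e^{-c\sqrt v}$. By partial summation the first sum is
$$\int_0^V\phi-\gamma\phi(0)+O\Bigl(Ve^{-c\sqrt V}+\sum_{j\ge0}e^{-c\sqrt j}\Bigr),$$
and $\phi(0)\ge0$. For the second sum use $\sum_{p\le e^v}(\log p)/p=v+c_1+O(e^{-c\sqrt v})$ in the same way. Both boundary terms are then $O(1)$. ∎

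The lemma applies to $\phi(v)=|\ell(V-v)|$, since $\sum_{e^w\le n\le e^{w+1}}1/n\le2$ for every $w$.

Define $w(0)=\infty$, $w(t)=1/|t|$ for $0<|t|\le1$, and $w(t)=(1+\log|t|)^3$ for $|t|>1$. The next lemma is a form of one due to Hall and Tenenbaum.

**Lemma 7.** Let $\varphi$ be $2\pi$-periodic, with $\sup|\varphi|$ and the variation of $\varphi$ over a period both at most $C$. If $w(t)\le W\le U$, then
$$\sum_{e^W<p\le e^U}\frac{\varphi(t\log p)}p=\langle\varphi\rangle\log\frac UW+O(C).$$

*Proof.* We have $\sum_{p\le e^v}1/p=\log v+c_2+O(e^{-c\sqrt v})$ for $v\ge1$. Since $\varphi-\langle\varphi\rangle$ has a primitive of size $O(C)$, the main term contributes
$$\int_W^U\varphi(tv)\frac{dv}v=\langle\varphi\rangle\log\frac UW+O\Bigl(\frac C{|t|W}\Bigr).$$
The function $\varphi(tv)$ has variation $O(C(1+|t|))$ on unit intervals. So the error term contributes $O(C(1+|t|)e^{-c\sqrt W/2})$. Both errors are $O(C)$ because $W\ge w(t)$. ∎

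## 3. A Halász-type inequality

Let $\Psi(v)=\sum_{n\le e^v}\Lambda(n)|f(n)|$. Suppose that $\alpha\in[-\frac14,1]\setminus\{0\}$ lies inside the half-plane of absolute convergence of $F$. Then, with $s=\alpha+it$,
$$
\int_{\mathbb R}\Bigl|\Bigl(\frac{F(s)}s\Bigr)'\Bigr|^2dt\ll
\Bigl(\sup_t\,(1+|t|)^{3/2}\Bigl|\frac{F(s)}s\Bigr|^2\Bigr)
\Bigl(\frac1{|\alpha|}+\int_0^\infty\Psi(v)^2e^{-2(1+\alpha)v}dv\Bigr). \tag{3.1}
$$
To see this, write $(F/s)'=(F/s)(F'/F-1/s)$ and note that $\int|s|^{-2}dt=\pi/|\alpha|$. For each integer $j$,
$$-\frac1{1+s}\frac{F'}F(s+ij)=\int_0^\infty\Bigl(\sum_{n\le e^v}\Lambda(n)f(n)n^{-ij}\Bigr)e^{-(1+s)v}dv .$$
Plancherel's theorem therefore gives
$$\int_{|t-j|\le1/2}\Bigl|\frac{F'}F(s)\Bigr|^2dt\ll\int_0^\infty\Psi(v)^2e^{-2(1+\alpha)v}dv.$$
Summing with the weights $(1+|j|)^{-3/2}$ proves (3.1).

**Lemma 8** (compare [MV]). For $f\in\mathcal F$ and $X\ge1$,
$$X|\ell(X)|\ll1+\sum_{j\ge0,\ 2^j\le X}H(X/2^j).$$

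*Proof.* From $X=\log n+\log(x/n)$ and $\log=\Lambda*1$ we get
$$X\ell(X)=\sum_{n\le x}\frac{\Lambda(n)f(n)}n\,\ell(X-\log n)+\int_0^X\ell(v)\,dv .$$
Lemma 6 gives $X|\ell(X)|\le2\int_0^X|\ell|+O(1)$.

Let $U\ge1$. Differentiate (2.3), then apply Plancherel's theorem and (3.1) with $\alpha=1/U$. Since $\Psi(v)\ll e^v$, we obtain
$$\int_0^\infty v^2|\ell(v)|^2e^{-2v/U}dv\ll UH(U)^2 .$$
By Cauchy–Schwarz, $\int_{U/2}^U|\ell|\ll H(U)$. Sum this over $U=X/2^j\ge1$. The remaining range lies in $[0,1]$ and contributes $O(1)$. ∎

## 4. The upper bound

**Proposition 9.** Let $0\le\mu\le M$ and $B=\max\{2,2\mu,A(\mu)\}$, and suppose that $B-d\mu\ge\eta>0$. For $f\in\mathcal F_\Omega$ put
$$Q(U)=U^Be^{-\mu D(U)}.$$
Then $H(U)\ll Q(U)$ for $U\ge1$, and
$$L_f(x,y)\ll Q(Y)/Y\qquad(1\le Y\le X).$$
The implied constants depend only on $M$ and $\eta$.

*Proof.* Fix $t$ and let $W=\min\{U,w(t)\}\ge1$. By (1.2),
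$$\Re(f(p)p^{-it})\le\varphi_\mu(t\log p)-\mu(1-\Re f(p)).$$
The function $\varphi_\mu$ is $1$-Lipschitz and bounded by $1+2M$. Applying Lemma 7 to the primes $e^W<p\le e^U$ gives
$$
P(U,t)\ll P(W,t)\,(U/W)^{A(\mu)}e^{-\mu(D(U)-D(W))}. \tag{4.1}
$$

Suppose that $|t|\le1$. Then $|t|\le1/W\le|1/U+it|$, so (2.1) and (4.1) give
$$
\frac{P(U,t)}{|1/U+it|}\ll W^2(U/W)^{A(\mu)}e^{-\mu D(U)-(1-\mu)D(W)}. \tag{4.2}
$$
The right side is at most $Q(U)W^{2-B}e^{(\mu-1)D(W)}$. This is $O(Q(U))$, because $0\le D(W)\le2\log W+O(1)$ and $B\ge\max\{2,2\mu\}$.

Suppose that $|t|>1$. Then (4.1) gives $P(U,t)\ll W^{1+2\mu}Q(U)$, where $W\le(1+\log|t|)^3$. The factor $(1+|t|)^{3/4}/|t|$ absorbs the power of $W$. Hence $H(U)\ll Q(U)$.

By (2.2),
$$
Q(U)\ll(U/Y)^\eta Q(Y)\quad(1\le U\le Y),\qquad\text{and in particular}\quad Q(Y)\gg Y^\eta. \tag{4.3}
$$
Let $f_y\in\mathcal F$ agree with $f$ at primes $p\le y$ and vanish at larger primes. For $U\le Y$ we have $H_{f_y}(U)=H_f(U)$. For $U>Y$ we have $P_{f_y}(U,t)=P_f(Y,t)$ and $|1/U+it|\ge(Y/U)|1/Y+it|$, so $H_{f_y}(U)\le(U/Y)H_f(Y)$.

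Now apply Lemma 8 to $f_y$. With $U$ running over the numbers $X/2^j\ge1$,
$$X|L_f(x,y)|\ll1+Q(Y)\sum_{U\le Y}(U/Y)^\eta+Q(Y)\sum_{U>Y}\frac UY\ll\frac XY\,Q(Y).\qquad∎$$

## 5. The lower bound

For each $\theta$ choose a point $h(\theta)\in\Omega$ attaining the maximum in (1.2), with $h$ being $2\pi$-periodic. Put
$$
a=\langle\Re(h(\theta)e^{-i\theta})\rangle\le1,\qquad b=\langle1-\Re h\rangle,\qquad\text{so that}\quad a+\mu b=A(\mu). \tag{5.1}
$$

Any such $h$ has variation $O(1)$ over a period, so these means exist and Lemma 7 applies. Indeed, let $\rho(\theta)=(\cos\theta-\mu)/\sin\theta$, whose derivative is $(\mu\cos\theta-1)/\sin^2\theta$. Remove from a period the $O(1)$ zeros of $\sin\theta$, $\cos\theta-\mu$ and $\mu\cos\theta-1$. On each remaining interval, $\rho$ is strictly monotone and of constant sign. There $h(\theta)$ maximises $\pm(\rho(\theta)\Re z+\Im z)$, with a fixed choice of sign. Adding the maximality inequalities at two points gives
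$$\pm(\rho(\theta)-\rho(\theta'))(\Re h(\theta)-\Re h(\theta'))\ge0 .$$
So $\Re h$ is monotone on the interval. The same argument with $1/\rho$ shows that $\Im h$ is monotone.

**Proposition 10.** Suppose that $0\le\mu\le M$, $A(\mu)\ge2$ and $A(\mu)-2\mu\ge\eta>0$. Prescribe values in $\Omega$ at the primes $p\le N$. Let $X\ge X_0$ and $1\le T\le X$, where $T=1$ if $A(\mu)>2$. Then some $f\in\mathcal F_\Omega$ with the prescribed values satisfies
$$D_f(X)=b\log(X/T)+O(1),\qquad|L_f(x)|\gg X^{A(\mu)-1}e^{-\mu D_f(X)} .$$
Here $X_0$ and the implied constants depend only on $\Omega,M,\eta,N$.

*Proof.* Write $A=A(\mu)$, and note that $A\le1+2M$. Proposition 9 applies with $B=A$.

*Step 1: a test function.* Let $g\in\mathcal F_\Omega$ take the prescribed values for $p\le N$. For $p>N$ put
$$g(p)=\begin{cases}1,&\log p\le T,\\ h\bigl((\log p)/T\bigr),&\log p>T.\end{cases}$$
Let $U\ge1$ and $W=\min\{U,T\}$. Lemma 7 and (2.1) give
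$$D_g(U)=b\log(U/W)+O(1),\qquad P_g(U,1/T)\asymp W(U/W)^a .$$
By (5.1), $Q_g(U)\asymp W^A(U/W)^a$. Also $W^A=W^2$, since $A=2$ or $W=1$. As $|1/U+i/T|\asymp1/W$, we conclude that
$$
\Bigl|\frac{F_g(s)}s\Bigr|\asymp\frac{P_g(U,1/T)}{|s|}\asymp Q_g(U)\qquad(s=1/U+i/T,\ U\ge1). \tag{5.2}
$$

*Step 2: the sums of $g$ are large on average.* Proposition 9 and the monotonicity of $D_g$ give
$$\ell_g(v)\ll Q_g(v)/v\le(v/U)^AQ_g(U)/v\qquad(v\ge U).$$
Hence, by (2.3) and (5.2), for every $K\ge1$,
$$Q_g(U)\ll\int_0^\infty|\ell_g(v)|e^{-v/U}dv\le\int_0^{KU}|\ell_g|+O\Bigl(Q_g(U)\int_K^\infty v^{A-1}e^{-v}dv\Bigr).$$
The implied constants do not depend on $K$. Fix $K$ large enough to absorb the last term, and take $U=X/(2K)$. Then
$$
\int_0^{X/2}|\ell_g|\gg Q_g\Bigl(\frac X{2K}\Bigr)\ge(2K)^{-A}Q_g(X). \tag{5.3}
$$

*Step 3: a large sum at $x$ itself.* For $\sqrt x<p\le x$ put $c_p=L_g(x/p)/p$. By Lemma 6 and (5.3),
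$$X\sum_{\sqrt x<p\le x}|c_p|\ge\int_0^{X/2}|\ell_g|-O(1)\gg Q_g(X).$$
The term $O(1)$ is absorbed because $Q_g(X)\gg X^\eta$, by (4.3).

Splitting according to the sign of the real part or of the imaginary part, we find a set $S$ of these primes with $|\sum_{p\in S}c_p|\ge\frac14\sum|c_p|$. Fix $\omega\in\Omega\setminus\{1\}$. Such a point exists, since $\Omega=\{1\}$ would give $A=0$.

We may assume $\sqrt x>N$. If $f$ agrees with $g$ at all primes outside $(\sqrt x,x]$, then $D_f(X)=D_g(X)+O(1)$ and
$$L_f(x)=L_g(x,\sqrt x)+\sum_{\sqrt x<p\le x}f(p)c_p .$$
Consider two choices on $(\sqrt x,x]$. In the first, $f(p)=1$ throughout. In the second, $f(p)=\omega$ on $S$ and $f(p)=1$ elsewhere. The two values of $L_f(x)$ differ in modulus by at least $|1-\omega|\,|\sum_{p\in S}c_p|\gg Q_g(X)/X$ as complex numbers, that is, their difference has at least this modulus. So one of the two choices has $|L_f(x)|\gg Q_g(X)/X$. ∎

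## 6. Proofs of Theorems 1–3 and Corollary 4

### Theorem 3 when $A(1)\le2$

If $-1\notin\Omega$, then $d<2$. Proposition 9 with $\mu=1$ and $B=2$ gives $L_f(x,y)\ll Ye^{-D(Y)}$ for $y\ge3$. This proves the conjecture on $\mathcal F_\Omega$, the range $y<3$ being trivial.

If $-1\in\Omega$, then $\varphi_1(\theta)\ge2-\cos\theta$. Since $A(1)\le2$ and $\varphi_1$ is continuous, equality holds for all $\theta$. Thus every $z\in\Omega$ satisfies
$$(\Im z)\sin\theta\le(1+\Re z)(1-\cos\theta)\qquad\text{for all }\theta.$$
Letting $\theta\to0$ from both sides gives $\Im z=0$. We have shown that
$$
-1\in\Omega\ \text{ and }\ A(1)\le2\quad\Longrightarrow\quad\Omega\subseteq[-1,1]. \tag{6.1}
$$
For real-valued $f\in\mathcal F$, the bound $G_f(x,y)\ll1$ for $2\le y\le x$ is known [KM, §2.4].

### Theorem 3 when $A(1)>2$, and Theorem 1

In this subsection write $\lambda=\lambda_\Omega$. Propositions 9 and 10 apply with $\mu=\lambda$, $B=2$ and $\eta=2-2\lambda$.

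**(a)** This is Proposition 9.

**(b)** The upper bound follows from (a) and
$$
Xe^{-\lambda D(X)}=X^{1-\lambda}\bigl(Xe^{-D(X)}\bigr)^\lambda\le X^{1-\lambda}\bigl(1+Xe^{-D(X)}\bigr). \tag{6.2}
$$
By (5.1), $b=(2-a)/\lambda\ge1/\lambda>1$. So we may take $T=X^{1-1/b}$ in Proposition 10. Then $D_f(X)=\log X+O(1)$, so the denominator of $G_f(x)$ is bounded, and
$$
G_f(x)\ge c(\Omega,N)\,X^{1-\lambda}\qquad(X\ge X_0(\Omega,N)), \tag{6.3}
$$
with $c(\Omega,N)>0$. Here the values $f(p)\in\Omega$ for $p\le N$ may be prescribed arbitrarily. This proves (b), and shows that the conjecture fails on $\mathcal F_\Omega$.

**(c)** Start with $x_1=2$ and $f(2)=1$. Suppose that $f(p)$ has been fixed for $p\le x_j$. Choose $x_{j+1}>2x_j$ so large that (6.3) applies with $N=x_j$ and
$$c(\Omega,x_j)(\log x_{j+1})^{1-\lambda}\ge j\,\psi(x_{j+1}).$$
Use (6.3) to extend $f$ to the primes $p\le x_{j+1}$. Later choices do not affect $G_f(x_{j+1})$. The resulting function therefore has $G_f(x_{j+1})\ge j\,\psi(x_{j+1})$ for every $j$.

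**(d)** If $D$ is bounded, then $G_f$ is trivially bounded. Assume that $D(U)\to\infty$, and fix $Z\ge1$. If $U\ge Z$ and $|t|\le1/Z$, then $W\ge Z$ in (4.2). In every other case $(1+|t|)/|1/U+it|\le Z+1$, and we use $P(U,t)\ll U$. Hence
$$H(U)\ll ZU+Q(U)e^{-(1-\lambda)D(Z)} .$$
Lemma 8, (4.3) and (6.2) now give
$$G_f(x)\ll Z+X^{1-\lambda}e^{-(1-\lambda)D(Z)},$$
with a constant independent of $Z$. Letting $X\to\infty$ and then $Z\to\infty$ proves that $G_f(x)=o(X^{1-\lambda})$.

For the second claim put $m(U)=\sup_{1\le W\le U}We^{-D(W)}\gg1$. For $|t|\le1$ use (4.2) with $\mu=0$, recalling that $A(0)\le1$. For $|t|>1$ use $P(U,t)\ll U$. This gives $H(U)\ll Um(U)$, so $L_f(x)\ll m(X)$ by Lemma 8. If $m$ is bounded, then so is $G_f$. Otherwise there are arbitrarily large $X$ with $Xe^{-D(X)}\ge m(X)/2$, and $G_f(x)\ll1$ at these points. ∎

### Proof of Theorem 2

Take $\Omega=\mathbb U$. We may choose $h(\theta)=(e^{i\theta}-\mu)/|e^{i\theta}-\mu|$, with $h(\theta)=1$ if the denominator vanishes. Write $a(\mu)$ and $b(\mu)$ for the means in (5.1). By dominated convergence, $b(\mu)$ is continuous and tends to $2$ as $\mu\to\infty$. Put $\delta_0=b(\lambda)\ge1/\lambda$, and choose $M=M(\varepsilon)\ge\lambda$ with $b(M)\ge2-\varepsilon$.

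For $\lambda\le\mu\le M$ we have $A(\mu)\ge2$. The strict triangle inequality gives
$$A(\mu)-2\mu=\langle|e^{i\theta}-\mu|\rangle-|\langle e^{i\theta}-\mu\rangle|>0 .$$
By compactness, Propositions 9 and 10 apply uniformly in this range, with $B=A(\mu)$.

If $\delta\le\delta_0$, take $\mu=\lambda$ and $T=X^{1-\delta/\delta_0}$. If $\delta>\delta_0$, take $\mu\in[\lambda,M]$ with $b(\mu)=\delta$, and $T=1$. In both cases $b(\mu)\log(X/T)=\delta\log X$. The two propositions then give both bounds of the theorem, with the exponent $A(\mu)-1-\mu\delta$.

It remains to identify this exponent. By (1.2), $A(\nu)\ge a(\mu)+\nu b(\mu)$ for all $\nu\ge0$. So for $\nu\ge\lambda$, in either case,
$$\bigl(A(\nu)-\nu\delta\bigr)-\bigl(A(\mu)-\mu\delta\bigr)\ge(\nu-\mu)(b(\mu)-\delta)\ge0 .$$
The exponent is therefore $E(\delta)$. It equals $1-\lambda\delta$ when $\delta\le\delta_0$. ∎

### Proof of Corollary 4

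For even $k\ge4$, (6.1) shows that $A(1)>2$. For odd $k\ge3$, using only the points $z=-e^{\pm i\pi/k}$ in (1.2) gives
$$A(1)\ge1+\cos\frac\pi k+\frac2\pi\sin\frac\pi k>2,$$
because $\tan(\pi/2k)\le1/\sqrt3<2/\pi$. Adding $0$ to $\Omega$ does not change its convex hull. So Theorem 3 gives the upper bound for characters.

For the lower bound take $f$ as in (6.3). Prescribe $f(p)=1$ for $p\mid k$, and $f(p_0)=e^{2\pi i/k}$ for the least prime $p_0\nmid k$. A standard argument realises $f$ on $[1,x]$ by a character, as follows.

Let $K_0=\mathbb Q(e^{2\pi i/k})$ and $K=K_0(p^{1/k}:p\le x)$. A prime $p\le x$ with $p\nmid k$ is unramified in the field generated over $K_0$ by the other radicals. So $t^k-p$ is irreducible over that field, by Eisenstein's criterion. Hence some $\tau\in\mathrm{Gal}(K/K_0)$ satisfies $\tau(p^{1/k})=f(p)p^{1/k}$ for all $p\le x$.

By Chebotarev's theorem, $\tau$ is the Frobenius element of a degree one prime $\mathfrak q$ of $K_0$ of norm $q>x$. The $k$th power residue symbol modulo $\mathfrak q$ defines a Dirichlet character $\chi$ modulo the prime $q$, with $\chi(p)=f(p)$ for $p\le x$. This character is primitive of order exactly $k$, and $G_\chi(x)=G_f(x)$. ∎

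**Remark.** Theorem 1(a) holds for every multiplicative $f:\mathbb N\to\mathbb U$. We may assume $y\ge9$. Write $f=g*\beta$, where $g\in\mathcal F$ and $g(p)=f(p)$. Then $\beta(p)=0$ and $|\beta(p^j)|\le2$, so $\sum|\beta(m)|m^{-3/4}\ll1$. We have
$$L_f(x,y)=\sum_m\frac{\beta(m)}mL_g(x/m,y),$$
where $m\le x$ runs over $y$-smooth integers. For $m\le\sqrt x$, apply (a) with $\min\{y,x/m\}\in[\sqrt y,y]$ in place of $y$; this changes the bound only by a bounded factor. The terms $m>\sqrt x$ contribute $O(x^{-1/8}\log x)$. This is admissible, since the bound in (a) is $\gg(\log y)^{1-2\lambda}$.

## 7. Proof of Theorem 5

Here $\Omega=\mathbb U$, $\mu=\lambda$ and $Q(U)=U^2e^{-\lambda D(U)}$.

### Upper bound

Let $X\ge uY$. We may assume that $f(p)=0$ for $p>y$. Then $F(s)$ converges absolutely for $\Re s>-1$. For real $v$ put
$$r(v)=\sum_{n>e^v}\frac{f(n)}n\ll Y .$$
We have $L_f(x,y)=F(0)-r(X)$ and $|F(0)|\asymp Ye^{-D(Y)}$, so it suffices to bound $r(X)$.

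Evaluating $\sum_{n>x}f(n)(\log n)/n$ in two ways gives
$$Xr(X)+\int_X^\infty r(v)\,dv=\sum_n\frac{\Lambda(n)f(n)}n\,r(X-\log n).$$
The terms with $n>y$ are higher prime powers and contribute $O(Yy^{-1/2})$. Applying Lemma 6 with $V=Y$ to the other terms, we obtain
$$
X|r(X)|\le\int_{X-Y}^\infty|r(v)|\,dv+O(1). \tag{7.1}
$$

We now make the usual shift from the theory of smooth numbers. Put $\xi=\log(u\log u)>1$ and $\sigma=\xi/Y$, so that $\sigma\le\frac14$ for large $y$. On the line $s=-\sigma+it$, termwise integration gives
$$
\int_{\mathbb R}r(v)e^{-sv}dv=-\frac{F(s)}s. \tag{7.2}
$$
Using convexity of the exponential for $p\le\sqrt y$, and Chebyshev's bound for the other primes, we find
$$\sum_{p\le y}\frac{p^\sigma-1}p\ll\frac{e^{\xi/2}}Y\sum_{p\le\sqrt y}\frac{\log p}p+\frac1Y\sum_{p\le y}\frac{\log p}{p^{1-\sigma}}\ll e^{\xi/2}+\frac{e^\xi}\xi\ll u .$$
Hence $|F(s)|\le e^{O(u)}P(Y,t)$. Since $|s|\ge|1/Y+it|$, Proposition 9 gives
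$$(1+|t|)^{3/4}|F(s)/s|\le e^{O(u)}Q(Y).$$
Also $\Psi(v)\ll\min\{e^v,y\}+e^{v/2}$, so $\int_0^\infty\Psi(v)^2e^{-2(1-\sigma)v}dv\ll Ye^{2\xi}$. Differentiating (7.2), and applying Plancherel's theorem and (3.1) with $\alpha=-\sigma$, we get
$$\int_{\mathbb R}v^2|r(v)|^2e^{2\sigma v}dv\le e^{O(u)}YQ(Y)^2 .$$
On the other hand,
$$\int_{X-Y}^\infty v^{-2}e^{-2\sigma v}dv\le e^{-2\xi(u-1)}/Y.$$
Cauchy–Schwarz and (7.1) therefore give
$$|r(X)|\le e^{O(u)}(u\log u)^{-u}\,Ye^{-\lambda D(Y)}+O(1/X).$$
The upper bound follows from (6.2), with $Y$ in place of $X$.

### Lower bound

Let $g$ be the test function from Step 1 of Proposition 10, with $T=Y^{1-1/b}$ and no prescribed values. Then $D_g(Y)=\log Y+O(1)$ and $Q_g(Y)\asymp Y^{2-\lambda}$. Put
$$\varepsilon=\frac1{\log u}<\frac12,\qquad y_1=y^{1-\varepsilon},\qquad k=\Bigl\lceil\frac u{1-\varepsilon}\Bigr\rceil,\qquad s=\frac1Y+\frac iT.$$
Let $g_1\in\mathcal F$ agree with $g$ at primes $p\le y_1$ and vanish at larger primes. For large $y$ we have $\varepsilon/2\le\sum_{y_1<p\le y}1/p\ll1$. So (2.1) and (5.2) give
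$$|F_{g_1}(s)/s|\asymp Y^{2-\lambda}.$$

For real $\theta$ define $f_\theta\in\mathcal F$ by $f_\theta(p)=g(p)$ for $p\le y_1$ and $f_\theta(p)=e^{i\theta}p^{i/T}$ for $p>y_1$. Then $D_{f_\theta}(Y)=\log Y+O(1)$, so $G_{f_\theta}(x,y)\asymp|L_{f_\theta}(x,y)|$.

Let $\mathcal M$ be the set of products of exactly $k$ primes from $(y_1,y]$, with repetitions allowed. Consider the Fourier coefficient
$$J(v)=\frac1{2\pi}\int_0^{2\pi}L_{f_\theta}(e^v,y)e^{-ik\theta}d\theta=\sum_{m\in\mathcal M}m^{-1+i/T}L_{g_1}(e^v/m).$$
Every $m\in\mathcal M$ exceeds $y^u$, so $J(v)=0$ for $v<uY$. Hence $|J(v)|\ll G^*(y,u)$ for all $v$. By (2.3),
$$
Y\,G^*(y,u)\gg\Bigl|\int_0^\infty J(v)e^{-sv}dv\Bigr|=\Bigl|\frac{F_{g_1}(s)}s\Bigr|\sum_{m\in\mathcal M}m^{-1-1/Y}.
$$
The last sum is at least
$$\frac1{k!}\Bigl(\sum_{y_1<p\le y}p^{-1-1/Y}\Bigr)^k\ge\Bigl(\frac\varepsilon{2ek}\Bigr)^k=(u\log u)^{-u}e^{O(u)},$$
because $k=u+O(u/\log u)$. This proves the lower bound.

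Finally, if $u=c\log\log y/\log\log\log y$, then $(u\log u)^ue^{O(u)}=(\log y)^{c+o(1)}$. This gives the last assertion of Theorem 5. ∎

## References

[G] L. Goldmakher, *Multiplicative mimicry and improvements to the Pólya–Vinogradov inequality*, Algebra Number Theory 6 (2012), 123–163; arXiv:0911.5547.

[GM] A. Granville and A. P. Mangerel, *Three conjectures about character sums*, Math. Z. 305 (2023); arXiv:2112.12339.

[GS1] A. Granville and K. Soundararajan, *Decay of mean values of multiplicative functions*, Canad. J. Math. 55 (2003), 1191–1230.

[GS2] A. Granville and K. Soundararajan, *Large character sums: pretentious characters and the Pólya–Vinogradov theorem*, J. Amer. Math. Soc. 20 (2007), 357–384.

[H] R. R. Hall, *A sharp inequality of Halász type for the mean value of a multiplicative arithmetic function*, Mathematika 42 (1995), 144–157.

[HT] R. R. Hall and G. Tenenbaum, *Effective mean value estimates for complex multiplicative functions*, Math. Proc. Cambridge Philos. Soc. 110 (1991), 337–351.

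[KM] O. Klurman and A. P. Mangerel, *A Halász-type asymptotic formula for logarithmic means and its consequences*, arXiv:2604.06848 (2026).

[M] A. P. Mangerel, *On a conjecture of Goldmakher*, arXiv:2605.29111 (2026).

[MV] H. L. Montgomery and R. C. Vaughan, *Mean values of multiplicative functions*, Period. Math. Hungar. 43 (2001), 199–214.
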